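\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Np}{N^{1,p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Characterizing Poincar\'e and Sobolev inequalities\\
by the growth and integrability of\\ $p$-harmonic Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We prove that an unbounded, proper and connected metric measure space is doubling and supports a $p$-Poincar\'e inequality if and only if its $p$-harmonic Green functions have the size predicted by the measures of balls. Nothing else is assumed about the space. The main tool is an inequality which controls $|u(x)-u(y)|$ by the fluxes of two Green functions with poles at $x$ and $y$.

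We also consider whether the sharp weak-type integrability of Green functions implies the Sobolev inequality of dimension $Q$, as it does for $p=2$ by a theorem of Carron. For $p\ne2$ the answer depends on $Q$. The implication holds on all weighted manifolds and metric graphs when $Q$ is below an explicit bound, and it fails on metric graphs when $Q$ is large. Both thresholds are comparable to $(p-2)^{-2}$ as $p\to2$.}

\medskip
\noindent{\small\emph{Key words and phrases}:
doubling measure, Green function, integrability, metric graph, metric space,
$p$-harmonic function, Poincar\'e inequality, Sobolev inequality, volume growth.}

\section{Introduction}

In a space with enough geometric control, the size of a $p$-harmonic Green function is dictated by the measures of balls. This paper is about the opposite question: what does the size of the Green functions say about the space? We treat both their pointwise growth and their integrability.

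On a manifold, a Green function in a bounded open set $\Om$ with pole $x$ solves $-\Delta_pG=\delta_x$ and vanishes on $\partial\Om$. In a metric measure space $X=(X,d,\mu)$ the equation is replaced by minimization of the energy $\int g_G^p\,d\mu$ away from $x$, together with a normalization of the flux. This makes sense without any structural assumptions, see Definition~\ref{def-Green}.

Suppose that $X$ is complete and that $\mu$ is doubling and supports a $p$-Poincar\'e inequality. Bj\"orn--Bj\"orn--Lehrb\"ack~\cite[Theorem~7.1]{BBL2} showed that a Green function in a domain comparable to $B(x,R)$ then satisfies
\begin{equation}\label{eq-LY}
 G(y)\simeq\int_{d(x,y)}^R\biggl(\frac{\rho}{\mu(B(x,\rho))}\biggr)^{1/(p-1)}d\rho
\end{equation}
when $d(x,y)/R$ is small. This extends estimates of Fabes--Jerison--Kenig~\cite{FJK}, Li--Yau~\cite{LY} and Holopainen~\cite{Ho}. Sharp integrability results were derived from it in~\cite{BBL2}. For instance, if $\mu(B(x,r))\simeq r^Q$ with $Q>p$, then $G\in L^q$ exactly when $q$ is less than
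\begin{equation}\label{eq-tau}
 \tau=\frac{Q(p-1)}{Q-p}.
\end{equation}

\medskip
\emph{In the whole paper, $1<p<\infty$, the metric space $X$ is unbounded, proper and connected, and $\mu$ is a complete Borel measure which is positive and finite on balls.}
\medskip

Our first result shows that the hypotheses behind \eqref{eq-LY} are also necessary. For $B=B(x,R)$ we write $\delta B=B(x,\delta R)$ and
\[
 T(B)=\biggl(\frac{R^p}{\mu(B)}\biggr)^{1/(p-1)}.
\]

\begin{thm}\label{thm-PI}
The following are quantitatively equivalent\/\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $\mu$ is doubling and supports a $p$-Poincar\'e inequality.
\item[\textup{(b)}] There are $A\ge1$ and $0<\delta<1$ such that for every ball $B=B(x,R)$,
\begin{enumerate}
\item[\textup{(b1)}] every Green function with pole $x$ in an open subset of $B$ satisfies $G\le A\,T(B)$ outside $\delta B$\textup{;}
\item[\textup{(b2)}] some Green function in $B$ with pole $x$ satisfies $G\ge T(B)/A$ in $\delta B$.
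\end{enumerate}
\item[\textup{(c)}] $\mu$ is doubling, and there is $0<\delta<1$ such that every ball $B(x,R)$ has a Green function with pole $x$ satisfying \eqref{eq-LY} for $0<d(x,y)<\delta R$, with comparison constants independent of the ball.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-PI}
Condition \textup{(b)} is preserved when $d$ and $\mu$ are replaced by a comparable metric and a comparable measure. It implies Harnack's inequality for all positive $p$-harmonic functions. If it holds for $p$, then it holds for all exponents larger than some $p_0<p$.

Moreover, if $\mu(B(x,r))\simeq r^Q$ for all $x$ and $r$, where $Q\ge p$, then $\mu$ supports a $p$-Poincar\'e inequality if and only if there is $0<\delta<1$ such that every ball $B(x,R)$ has a Green function with pole $x$ for which, with uniform constants,
\[
 G(y)\simeq\begin{cases} d(x,y)^{(p-Q)/(p-1)},&\text{if }p<Q,\\
 \log(R/d(x,y)),&\text{if }p=Q,\end{cases}
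 \qquad 0<d(x,y)<\delta R.
\]
\end{cor}

Theorem~\ref{thm-PI} is a nonlinear elliptic counterpart of the theorem of Grigor'yan~\cite{Gr} and Saloff-Coste~\cite{SC}, which characterizes (a) for $p=2$ through the heat equation. For linear operators on doubling spaces, characterizations by Green functions are due to Grigor'yan--Telcs~\cite{GT} and Grigor'yan--Hu~\cite{GH}. They rely on representing solutions as integrals of Green functions. No such representation exists when $p\ne2$, and for upper gradient energies it is in general missing even when $p=2$.

The closest nonlinear results are recent. Elenius--Kinnunen~\cite{EK} characterized (a) in geodesic spaces, under reflexivity and compactness assumptions, by the parabolic Harnack inequality for a doubly nonlinear equation. They also obtained the Poincar\'e inequality from doubling, a Friedrichs inequality and the elliptic Harnack inequality. Yang~\cite{Ya} derived it, for general $p$-energies on doubling spaces and under further structural conditions, from capacity bounds and the elliptic Harnack inequality. In these results a Harnack inequality is assumed for \emph{all} solutions. Theorem~\ref{thm-PI} requires information only about Green functions, and the Harnack inequality is among its conclusions.

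We next turn to integrability. Let $p<Q<\infty$, let $\tau$ be as in \eqref{eq-tau}, and consider the two properties
\begin{gather}
 \biggl(\int_X|u|^{Qp/(Q-p)}\,d\mu\biggr)^{1-p/Q}\le S\int_Xg_u^p\,d\mu
 \quad\text{for all }u\in\operatorname{Lip}_c(X),\tag{$S_Q$}\\
 \mu(\{G>t\})\le At^{-\tau}\quad\text{for all $t>0$ and all Green functions $G$}.\tag{$G_Q$}
\end{gather}
In $(G_Q)$ both the bounded open set and the pole are arbitrary. For $p=2$, Carron~\cite{Ca} proved that these properties are equivalent on every complete noncompact manifold. It turns out that the nonlinear problem has a critical range of dimensions. Put
\begin{equation}\label{eq-lambda}
 \lambda_p=\inf_{\kappa>0}\,\sup_{r\in\R}\bigl(\kappa(|r|^{p-2}r-|r|^p)-r\bigr)
 \quad\text{and}\quad Q_p=p+\frac{p}{\lambda_p}.
\end{equation}

\begin{thm}\label{thm-Sob}
Let $X$ be a weighted Riemannian manifold or a metric graph, as in Section~\ref{sect-Sob}.
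\begin{enumerate}
\item[\textup{(a)}] $(S_Q)$ implies $(G_Q)$.
\item[\textup{(b)}] If $Q<Q_p$, then $(G_Q)$ implies $(S_Q)$, with $S\le C(p,Q)A^{1-p/Q}$.
\item[\textup{(c)}] If $p\ne2$, then there is $Q_p'<\infty$ such that for every $Q>Q_p'$ some metric graph satisfies $(G_Q)$ but not $(S_Q)$.
\item[\textup{(d)}] One can choose $Q_p'$ so that $Q_p\simeq Q_p'\simeq(p-2)^{-2}$ as $p\to2$.
\end{enumerate}
\end{thm}

No doubling, Poincar\'e or curvature condition is assumed here. We have $Q_2=\infty$, which gives back Carron's equivalence, while $Q_p>2p$ for all $p$ and, for example, $Q_3>51$. We do not determine the exact critical dimension for $p\ne2$, and the examples in (c) are graphs rather than manifolds.

Section~\ref{sect-prel} contains the definitions and the known results that we use. The two-pole inequality is proved in Section~\ref{sect-two}, and Theorem~\ref{thm-PI} and Corollary~\ref{cor-PI} are deduced from it in Section~\ref{sect-PI}. Parts (a) and (b) of Theorem~\ref{thm-Sob} are proved in Section~\ref{sect-Sob}, and parts (c) and (d) in Section~\ref{sect-ex}.

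\section{Preliminaries}\label{sect-prel}

We write $p'=p/(p-1)$ and $s=1/(p-1)$. The notation $Y\lesssim Z$ means that $Y\le CZ$ with $C$ depending only on the fixed data, and $Y\simeq Z$ means that $Y\lesssim Z\lesssim Y$.

For the Newtonian space $\Np(X)$ and the minimal $p$-weak upper gradient $g_u$ we refer to Bj\"orn--Bj\"orn~\cite{BB}. The space $\Np_0(\Om)$ consists of those $u\in\Np(X)$ which vanish outside $\Om$. The following facts hold in every metric measure space \cite[Chapters~1 and~2]{BB}. First, $g_u=g_v$ a.e.\ on $\{u=v\}$. Second, Newtonian functions are absolutely continuous along $p$-almost every curve, and so the product and chain rules along curves give the corresponding upper bounds for minimal $p$-weak upper gradients.

The measure $\mu$ is \emph{doubling} if $\mu(2B)\lesssim\mu(B)$ for all balls $B$. It supports a \emph{$p$-Poincar\'e inequality} if there is $\lambda\ge1$ such that
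\begin{equation}\label{eq-PI}
 \fint_B|u-u_B|\,d\mu\lesssim r\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for all balls $B=B(x,r)$, all integrable $u$ and all $p$-weak upper gradients $g$ of $u$. Here $u_B=\fint_Bu\,d\mu$ is the mean value. By Keith~\cite[Theorem~2]{Ke}, it suffices to verify \eqref{eq-PI} for Lipschitz $u$ when $X$ is complete and $\mu$ is doubling. Since $X$ is connected and unbounded, a doubling measure also satisfies, for some $\theta>0$,
\begin{equation}\label{eq-rev}
 \mu(\delta B)\lesssim\delta^\theta\mu(B),\qquad 0<\delta\le1,
\end{equation}
see \cite[Corollary~3.8]{BB}.

\begin{deff}\label{def-Green}
Let $\Om$ be bounded and open, and let $x\in\Om$. Let $G\colon X\to[0,\infty]$ vanish outside $\Om$, be lower semicontinuous in $\Om$ and bounded outside each neighbourhood of $x$, and satisfy $G(x)=\sup G>0$. Then $G$ is a \emph{Green function} in $\Om$ with \emph{pole} $x$ if
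\begin{enumerate}
\item[(G1)] $\min\{G,b\}\in\Np_0(\Om)$ for all $b>0$;
\item[(G2)] $\int_{\phi\ne0}g_G^p\,d\mu\le\int_{\phi\ne0}g_{G+\phi}^p\,d\mu$ for all $\phi\in\Np_0(\Om)$ vanishing near $x$;
\item[(G3)] $\int_{G<b}g_G^p\,d\mu=b$ for $0<b<G(x)$.
\end{enumerate}
Here $g_G=\lim_{b\to\infty}g_{\min\{G,b\}}$.
\end{deff}

It is immediate that
\begin{equation}\label{eq-energy}
 \int_{G\le b}g_G^p\,d\mu\le b\quad\text{for all }b>0,
\end{equation}
and that $(G-M)_+$ is a Green function in the open set $\{G>M\}$ if $0<M<G(x)$.

\begin{remark}\label{rmk-BBL}
Assume that $\mu$ is doubling and supports a $p$-Poincar\'e inequality. The Green functions of \cite{BBL1,BBL2}, which exist in every bounded domain by \cite[Theorem~1.3]{BBL1}, then satisfy Definition~\ref{def-Green}. Indeed, they satisfy (G1) and (G2), and they are bounded away from $x$ by the comparison principle. By (G2), $\min\{G/b,1\}$ is the capacitary potential of $\{G\ge b\}$ when $0<b<G(x)$. Their normalization $\operatorname{cap}_p(\{G\ge b\},\Om)=b^{1-p}$ is therefore the same as (G3).
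\end{remark}

\section{An inequality with two poles}\label{sect-two}

\emph{Neither doubling nor a Poincar\'e inequality is assumed in this section.}

\begin{lem}\label{lem-basic}
Let $G$ be a Green function in $\Om$ with pole $x$.
\begin{enumerate}
\item[\textup{(a)}] If $\phi\in\Np_0(\Om)$ equals $1$ near $x$, then $\int_Xg_G^{p-1}g_\phi\,d\mu\ge1$.
\item[\textup{(b)}] If $f\colon X\to[0,1]$ is Lipschitz and vanishes near $x$, and $a>0$, then
\[
 \frac1a\int_{G<a}fg_G^p\,d\mu\le\int_Xg_G^{p-1}g_f\,d\mu.
\]
\item[\textup{(c)}] If $0<r<r'$ and $G\le M$ in $B(x,r')\setminus B(x,r)$, then $\int_{X\setminus B(x,r)}g_G^p\,d\mu\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
The integrals in (G2) may be taken over the complement of any neighbourhood of $x$ in which $\phi$ vanishes, and $g_G\in L^p$ on such a set.

(a) Fix $0<b<G(x)$. Then $\psi=\phi-\min\{G/b,1\}$ vanishes near $x$, and for small $\eps>0$,
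\[
 g_{G+\eps\psi}\le\Bigl(1-\frac\eps b\chi_{\{G<b\}}\Bigr)g_G+\eps g_\phi.
\]
Insert this into (G2) and differentiate at $\eps=0$. This gives
$b^{-1}\int_{G<b}g_G^p\,d\mu\le\int_Xg_G^{p-1}g_\phi\,d\mu$, and the left-hand side is $1$ by (G3).

(b) The function $\psi=f\min\{G/a,1\}\in\Np_0(\Om)$ vanishes near $x$. The chain rule along curves shows that for $0<\eps<a$,
\[
 g_{G-\eps\psi}\le\Bigl(1-\frac\eps af\chi_{\{G<a\}}\Bigr)g_G+\eps g_f.
\]
Now argue as in (a).

(c) The function $\phi=-(G-M)_+\chi_{X\setminus B(x,r)}$ belongs to $\Np_0(\Om)$, because the characteristic function can be replaced by a Lipschitz cut-off. Since $G+\phi=M$ where $\phi\ne0$, (G2) shows that $g_G=0$ a.e.\ in $\{G>M\}\setminus B(x,r)$. The claim follows from \eqref{eq-energy}.
\end{proof}

The next result says that the fluxes $g_G^{p-1}$ and $g_H^{p-1}$ of two Green functions together act like a pencil of curves between their poles, in the sense of Semmes~\cite{Se}. This is so even though each flux runs to the boundary and not to the other pole.

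\begin{thm}\label{thm-two}
Let $G$ and $H$ be Green functions in $\Om$ and $\Om'\supset\Om$, with poles $x$ and $y$, respectively. Assume that there are $a,K>0$ and an open set $V\ni y$ such that
\[
 G\ge a\ \text{ in }V\quad\text{and}\quad\int_{X\setminus V}g_H^p\,d\mu\le Ka.
\]
Then every Lipschitz function $u$ satisfies
\begin{equation}\label{eq-two}
 |u(x)-u(y)|\le\int_X\bigl(K^{p-1}g_G^{p-1}+p\,g_H^{p-1}\bigr)g_u\,d\mu.
\end{equation}
\end{thm}

\begin{proof}
Let $f\colon X\to[0,1]$ be Lipschitz, equal to $0$ near $x$ and to $1$ near $y$, and set
\[
 I=\int_Xg_G^{p-1}g_f\,d\mu,\qquad J=\int_Xg_H^{p-1}g_f\,d\mu.
\]
The function $\phi=f\min\{G/a,1\}$ belongs to $\Np_0(\Om')$ and equals $1$ near $y$. We apply Lemma~\ref{lem-basic}\,(a) to $H$, then H\"older's inequality, and finally Lemma~\ref{lem-basic}\,(b) to $G$. As $\{G<a\}\subset X\setminus V$ and $f^p\le f$, this gives
\begin{align*}
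 1&\le J+\frac1a\int_{G<a}fg_Gg_H^{p-1}\,d\mu
 \le J+K^{1/p'}\biggl(\frac1a\int_{G<a}fg_G^p\,d\mu\biggr)^{1/p}\\
 &\le J+(K^{p-1}I)^{1/p}\le J+\frac{K^{p-1}I}{p}+\frac1{p'}.
\end{align*}
Hence $1\le K^{p-1}I+pJ$.

To prove \eqref{eq-two} we may assume that $u(x)=0$ and $u(y)=1$. Take $f=\min\{(u-\eps)_+/(1-2\eps),1\}$ and let $\eps\to0$.
\end{proof}

\section{Growth of Green functions and the Poincar\'e inequality}\label{sect-PI}

\begin{prop}\label{prop-PI}
Let $\mu$ be doubling, $A\ge1$ and $0<\delta<1$. Assume that every ball $B$ has a Green function $G$, with pole at its centre, such that $G\ge T(B)/A$ in $\delta B$ and
\begin{equation}\label{eq-tail}
 \int_{X\setminus\delta^kB}g_G^p\,d\mu\le A\sum_{j=0}^kT(\delta^jB),\qquad k=1,2,\ldots\,.
\end{equation}
Then $\mu$ supports a $p$-Poincar\'e inequality.
\end{prop}

\begin{proof}
Let $u$ be Lipschitz and let $G$ be as in the statement, with $B=B(x,R)$. Note that $T(\delta^jB)^{1/p'}=\delta^jR\,\mu(\delta^jB)^{-1/p}$, and that $\mu(\{x\})=0$ by \eqref{eq-rev}. H\"older's inequality on each annulus $\delta^kB\setminus\delta^{k+1}B$, followed by \eqref{eq-tail}, doubling and \eqref{eq-rev}, yields
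\begin{align}
 \int_Xg_G^{p-1}g_u\,d\mu
 &\lesssim\sum_{k=0}^\infty\sum_{j=0}^{k+1}\frac{\delta^jR}{\mu(\delta^jB)^{1/p}}
 \biggl(\int_{\delta^kB}g_u^p\,d\mu\biggr)^{1/p}\nonumber\\
 &\lesssim R\sum_{k=0}^\infty\omega_k\biggl(\fint_{B(x,\delta^kR)}g_u^p\,d\mu\biggr)^{1/p}
 =:P(x,R),\label{eq-P}
\end{align}
where $\omega_k=\sum_{j=0}^{k+1}\delta^{j+(k-j)\theta/p}$ is summable in $k$.

Fix a ball $B_0$ of radius $r$, and put $R=4r/\delta$ and $R'=2R/\delta$. For $x,y\in B_0$, let $G$ and $H$ be the given Green functions of $B(x,R)$ and $B(y,R')\supset B(x,R)$. Then $G\ge a:=T(B(x,R))/A$ in $V:=B(y,2r)\subset B(x,\delta R)$. Choose $k$, depending only on $\delta$, with $\delta^kR'\le2r$. By \eqref{eq-tail} and doubling, $\int_{X\setminus V}g_H^p\,d\mu\lesssim a$. Theorem~\ref{thm-two} and \eqref{eq-P} now give
\begin{equation}\label{eq-ptwise}
 |u(x)-u(y)|\lesssim P(x,R)+P(y,R').
\end{equation}

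Let $\lambda=1+8/\delta^2$. For $0<\rho\le R'$, Jensen's inequality, Fubini's theorem and doubling show that
\[
 \fint_{B_0}\biggl(\fint_{B(x,\rho)}g_u^p\,d\mu\biggr)^{1/p}d\mu(x)
 \lesssim\biggl(\fint_{\lambda B_0}g_u^p\,d\mu\biggr)^{1/p}.
\]
Averaging \eqref{eq-ptwise} over $x,y\in B_0$ thus proves \eqref{eq-PI} for Lipschitz functions, which is enough by Keith's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PI}]
Throughout, $B=B(x,R)$.

(b) $\Rightarrow$ (a). Let $G$ be given by (b2) and put $\sigma=\frac12(1+\delta)$. Choose a Lipschitz function $\phi$ with $\phi=1$ in $\delta B$, $\phi=0$ outside $\sigma B$ and $g_\phi\lesssim1/R$. Lemma~\ref{lem-basic}\,(a), (b1) and \eqref{eq-energy} give
\[
 1\le\int_{\sigma B\setminus\delta B}g_G^{p-1}g_\phi\,d\mu
 \lesssim T(B)^{1/p'}\frac{\mu(\sigma B)^{1/p}}{R}
 =\biggl(\frac{\mu(\sigma B)}{\mu(B)}\biggr)^{1/p}.
\]
As $\sigma<1$, the measure $\mu$ is doubling.

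Next we claim that $G\le M_k:=A\sum_{j=0}^{k-1}T(\delta^jB)$ outside $\delta^kB$. For $k=1$ this is (b1). Suppose that it holds for $k$. If $G(x)\le M_k$, there is nothing more to prove. Otherwise $(G-M_k)_+$ is a Green function in an open subset of $\delta^kB$, and (b1) for this ball gives the claim for $k+1$. By \eqref{eq-energy} we obtain \eqref{eq-tail}, so Proposition~\ref{prop-PI} applies.

(c) $\Rightarrow$ (a). The lower bound in \eqref{eq-LY} gives $G\gtrsim T(B)$ in $\delta B$. The upper bound and doubling give $G\lesssim\sum_{j=0}^kT(\delta^jB)$ in $\delta^kB\setminus\delta^{k+1}B$ for $k\ge1$. Hence \eqref{eq-tail} follows from Lemma~\ref{lem-basic}\,(c), and Proposition~\ref{prop-PI} applies again.

(a) $\Rightarrow$ (c) and (b2). The space is quasiconvex \cite[Theorem~4.32]{BB}, so the component $\Om$ of $B$ containing $x$ is open and contains $cB$ for a fixed $c>0$. By Remark~\ref{rmk-BBL} and \cite[Theorem~7.1]{BBL2}, $\Om$ has a Green function $G$ satisfying \eqref{eq-LY} for $0<d(x,y)<\delta R$, with uniform constants. Every curve leaving $\Om$ meets $X\setminus B$, and hence $\phi\chi_\Om\in\Np_0(\Om)$ whenever $\phi\in\Np_0(B)$. Thus $G$ is also a Green function in $B$. This proves (c), and (b2) follows from the lower bound.

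(a) $\Rightarrow$ (b1). Let $G$ be a Green function with pole $x$ in an open set $\Om\subset B$. If $\phi\le0$ belongs to $\Np(X)$ and vanishes near $x$, then (G2) applied to $\max\{\phi,-G\}$ gives $\int_{\phi\ne0}g_G^p\,d\mu\le\int_{\phi\ne0}g_{G+\phi}^p\,d\mu$. So $G$ is a subminimizer in $X\setminus\{x\}$.

The inequality $\int_B|u|^p\,d\mu\lesssim R^p\int_Bg_u^p\,d\mu$ for $u\in\Np_0(B)$, see \cite[Theorem~5.51]{BB}, applied to $\min\{G,b\}$ shows that
\[
 \mu(\{G>b\})\lesssim(T(B)/b)^{p-1}\mu(B).
\]
Therefore $\bigl(\fint_BG^q\,d\mu\bigr)^{1/q}\lesssim T(B)$ for $q=\frac12(p-1)$. For every $q>0$, the essential supremum of a nonnegative subminimizer over a ball is at most a constant times its $L^q$-mean over the doubled ball, see Kinnunen--Shanmugalingam~\cite[Section~4]{KS} or \cite[Chapter~8]{BB}. We use this on balls centred in $\Om\setminus\delta B$ whose radius is a small fixed multiple of $\delta R$. Together with the lower semicontinuity of $G$, it gives (b1).
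\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-PI}]
Condition (a) has the stated invariance. It implies Harnack's inequality by \cite{KS}, and it extends to all exponents above some $p_0<p$ by Keith--Zhong~\cite{KZ} and H\"older's inequality. The last assertion is the equivalence of (a) and (c), with the integral in \eqref{eq-LY} evaluated.
\end{proof}

\section{Integrability of Green functions and the Sobolev inequality}\label{sect-Sob}

\emph{In the rest of the paper, $X$ is either a Riemannian manifold without boundary, on which $\mu$ has a smooth positive density, or a metric graph in which bounded sets meet finitely many edges and $\mu$ has a smooth positive density on each closed edge.}

\medskip
Now $g_u=|\nabla u|$, and Green functions exist in all bounded domains \cite[Section~11]{BBL1}. With $\cA(\xi)=|\xi|^{p-2}\xi$, they satisfy
\begin{equation}\label{eq-weak}
 \int_\Om\cA(\nabla G)\cdot\nabla\phi\,d\mu=\phi(x)
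\end{equation}
for all $\phi\in\Np_0(\Om)$ vanishing near $x$, and for all $\phi\in\Np_0(\Om)$ if $G(x)<\infty$. By a \emph{regular} domain we mean a bounded domain, with smooth boundary if $X$ is a manifold.

We begin with the constant in \eqref{eq-lambda}.

\begin{lem}\label{lem-alg}
If $\nu>\lambda_p$, then there are $\kappa,c>0$, depending only on $p$ and $\nu$, such that for all vectors $a$ and $b$ in a Euclidean space,
\begin{equation}\label{eq-alg}
 \nu|a|^p+\cA(a)\cdot b+\kappa\bigl(|b|^p-\cA(b)\cdot a\bigr)\ge c(|a|^p+|b|^p).
\end{equation}
Moreover, $0\le\lambda_p<1$, $\lambda_2=0$, $\lambda_3<\frac1{16}$, and $\lambda_p\lesssim(p-2)^2$ for $\frac32\le p\le\frac52$.
\end{lem}

\begin{proof}
For fixed $|a|$ and $|b|$, the left-hand side is affine in $a\cdot b$, so it suffices to consider real $a$ and $b$. Choose $\kappa$ so that the supremum in \eqref{eq-lambda} is less than $\nu$. The left-hand side is then positive both for $b=ra$ with $a\ne0$, and for $a=0\ne b$. Homogeneity and compactness give \eqref{eq-alg}.

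Let $F(r)$ be the function in \eqref{eq-lambda}. It attains its supremum, and $F(0)=0$. For $\kappa=1$ we have $F(r)\le\max\{|r|,|r|^{p-1}\}-|r|^p<1$, and $F(r)=-r^2$ if $p=2$. For $p=3$ and $\kappa=4$ we have $F(r)=-r(1-2r)^2\le0$ when $r\ge0$, and $F(r)<|r|-4r^2\le\frac1{16}$ when $r<0$. Finally, $\kappa=|p-2|^{2-p}$ and $r=|p-2|z$ give
\begin{align*}
 F(r)&=|p-2|\,z(|z|^{p-2}-1)-(p-2)^2|z|^p\\
 &\le(p-2)^2\bigl(\max\{|z|,|z|^{p-1}\}\,\bigl|\log|z|\bigr|-|z|^p\bigr)\lesssim(p-2)^2.\qedhere
\end{align*}
\end{proof}

From now on $\nu=p/(Q-p)$, so that $\tau=(1+\nu)(p-1)$, and $Q<Q_p$ means that $\nu>\lambda_p$. Put
\[
 h(t)=A^st^{-\nu}.
\]
The following estimate is our substitute for the Green representation formula. One of the test functions in its proof is a variant of the one used in the logarithmic Caccioppoli inequality.

\begin{prop}\label{prop-mean}
Assume that $(G_Q)$ holds with $Q<Q_p$. Let $G$ be a Green function with pole $x$ in a regular domain $\Om$. Let $w\ge0$ be a bounded continuous weak solution of $\Delta_pw=f$ in $\Om$, where $0\le f\le1$, and assume that $w(x)=0$. Then there are $\gamma,C>0$, depending only on $p$ and $Q$, such that
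\[
 \int_{t<G<2t}\Bigl(1+\frac{w}{h(t)}\Bigr)^\gamma|\nabla G|^p\,d\mu\le Ct\quad\text{for all }t>0.
\]
\end{prop}

\begin{proof}
Let $0<\gamma<\min\{1,p-1\}$ be chosen later, and set $\eps=\gamma^2$,
\[
 Z=w+h(G),\quad\theta=\frac{h(G)}{Z},\quad E=\theta^{-\gamma},\quad
 a=\frac{\nabla G}{G},\quad b=\frac{\nabla w}{Z},\quad dm=G^{p-1}\,d\mu.
\]
Then $0<\theta\le1$, $\theta E\le1$ and
\begin{equation}\label{eq-grads}
 \frac{\nabla Z}{Z}=b-\nu\theta a,\qquad\frac{\nabla E}{E}=\gamma\bigl(b+\nu(1-\theta)a\bigr).
\end{equation}

We first check that $E$ is bounded, that is, that $wG^\nu$ is bounded near $x$. No uniform bound is needed. This is clear if $G$ is bounded. Otherwise $X$ is a manifold of dimension $n\ge p$, and we use the local estimates of Serrin~\cite{Ser}, with $r=d(x,\cdot)$ small. The inhomogeneous Harnack inequality and $w(x)=0$ give $w=O(r^{p'})$. Moreover, $G$ is comparable to $\log(1/r)$ if $p=n$, and to $r^{(p-n)/(p-1)}$ if $p<n$. In the latter case $(G_Q)$ forces $Q\ge n$, so $G^\nu=O(r^{-p'})$ in both cases.

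Let $\zeta=\min\{G/t,t/G\}^\eps$, $\zeta_k=(\zeta-1/k)_+$ and $\eta=\zeta_k^p$. Then $\eta$ has compact support in $\Om$, it vanishes near $x$ if $G(x)=\infty$, and
$|\nabla\eta|\le p\eps\zeta_k^{p-1}\zeta|a|$. By (G3), and by $(G_Q)$ applied to dyadic level sets,
\begin{equation}\label{eq-apriori}
 \int\zeta^p|a|^p\,dm\le\int_0^\infty\min\{z,1/z\}^{\eps p}\,\frac{dz}{z}\le C_\gamma,
 \qquad\frac1A\int\zeta^pG^\tau\,d\mu\le C_\gamma.
\end{equation}
Here and below, $C$ depends only on $p$ and $Q$, while $C_\gamma$ may also depend on $\gamma$. Since $E$ is bounded, the integrals
\[
 J=\int\zeta^pE|a|^p\,dm\quad\text{and}\quad P_k=\int\eta E(|a|^p+|b|^p)\,dm
\]
are finite.

Test \eqref{eq-weak} with $\eta E$, whose value at $x$ is at most $1$. By \eqref{eq-grads},
\[
 \gamma\int\eta E\bigl(\cA(a)\cdot b+\nu(1-\theta)|a|^p\bigr)\,dm\le1+p\eps J.
\]
Using $\theta E\le1$ and \eqref{eq-apriori}, we get
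\begin{equation}\label{eq-first}
 \int\eta E\bigl(\nu|a|^p+\cA(a)\cdot b\bigr)\,dm\le p\gamma J+C_\gamma.
\end{equation}

Next test the equation for $w$ with
\[
 \psi=\eta E(G/Z)^{p-1}=\eta\,\theta^{p-1-\gamma}G^\tau/A\le\zeta^pG^\tau/A.
\]
We have $-\int\cA(\nabla w)\cdot\nabla\psi\,d\mu=\int f\psi\,d\mu\le C_\gamma$. By \eqref{eq-grads}, this reads
\begin{align*}
 (p-1)\int\eta E\bigl(|b|^p-\cA(b)\cdot a\bigr)\,dm
 \le C_\gamma&+\int E\cA(b)\cdot\nabla\eta\,dm\\
 &+\gamma\int\eta E\cA(b)\cdot\bigl(b+\nu(1-\theta)a\bigr)\,dm\\
 &+(p-1)\nu\int\eta E\theta\,\cA(b)\cdot a\,dm.
\end{align*}
By Young's inequality, the first integral on the right is at most $p\eps(P_k+J)$, and the next term is at most $C\gamma P_k$. For the last term we use $\theta|a||b|^{p-1}\le\gamma|b|^p+C_\gamma\theta^p|a|^p$, together with $\theta^pE\le1$ and \eqref{eq-apriori}. Thus
\begin{equation}\label{eq-second}
 \int\eta E\bigl(|b|^p-\cA(b)\cdot a\bigr)\,dm\le C\gamma(P_k+J)+C_\gamma.
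\end{equation}

Adding $\kappa$ times \eqref{eq-second} to \eqref{eq-first} and applying \eqref{eq-alg} gives $cP_k\le C\gamma(P_k+J)+C_\gamma$. Fix $\gamma$ so small that this implies $P_k\le\frac12J+C$. Since $J\le\liminf_{k\to\infty}P_k$ and $J<\infty$, we conclude that $J\le2C$. On $\{t<G<2t\}$ we have $\zeta\ge\frac12$, $E\ge(1+w/h(t))^\gamma$ and $|a|^p\,dm\ge|\nabla G|^p\,d\mu/2t$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Sob}\,\textup{(a)} and \textup{(b)}]
(a) By density, $(S_Q)$ applies to $\min\{G,t\}$. With \eqref{eq-energy} it gives $t^p\mu(\{G>t\})^{1-p/Q}\le St$, which is $(G_Q)$.

(b) Let $K$ be compact with $\mu(K)>0$, and let $0\le u\in\operatorname{Lip}_c(X)$ satisfy $u\ge1$ on $K$. Choose a regular domain $\Om\supset\operatorname{supp}u$ and let $v\in\Np_0(\Om)$ solve $-\Delta_pv=\chi_K$. Then $v$ is nonnegative and continuous on $\overline\Om$, and it attains its maximum $M>0$ at some $x\in\Om$. Also,
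\begin{equation}\label{eq-v}
 \int_\Om|\nabla v|^p\,d\mu=\int_Kv\,d\mu\le M\mu(K).
\end{equation}
Let $G$ be a Green function in $\Om$ with pole $x$. We claim that
\begin{equation}\label{eq-M}
 M\lesssim h(t)+t\mu(K)^s\quad\text{for all }t>0.
\end{equation}

If $G(x)\le2t$, then \eqref{eq-weak} with $\phi=v$, together with \eqref{eq-energy} and \eqref{eq-v}, gives $M\le(2t)^{1/p'}(M\mu(K))^{1/p}$. That is, $M\le2t\mu(K)^s$.

If $G(x)>2t$, then $d\pi=t^{-1}\chi_{\{t<G<2t\}}|\nabla G|^p\,d\mu$ is a probability measure. Proposition~\ref{prop-mean} for $w=M-v$ and Chebyshev's inequality provide $C_0$ such that $\pi(\{w>C_0h(t)\})\le\frac12$. So either $M\le2C_0h(t)$, or $\int v\,d\pi\ge\frac14M$. In the latter case we test \eqref{eq-weak} with $v\min\{1,(2-G/t)_+\}$ and obtain
\[
 \frac M4\le\int v\,d\pi\le\int_{G<2t}|\nabla G|^{p-1}|\nabla v|\,d\mu\le(2t)^{1/p'}(M\mu(K))^{1/p}.
\]
This proves \eqref{eq-M}.

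The choice $t=(A/\mu(K))^{1/\tau}$ gives $M^{p-1}\lesssim A^{1-p/Q}\mu(K)^{p/Q}$. On the other hand, by \eqref{eq-v},
\[
 \mu(K)\le\int_\Om\cA(\nabla v)\cdot\nabla u\,d\mu\le(M\mu(K))^{1/p'}\|\nabla u\|_{L^p},
\]
so $\mu(K)\le M^{p-1}\|\nabla u\|_{L^p}^p$. Hence
\begin{equation}\label{eq-isocap}
 \mu(K)^{1-p/Q}\lesssim A^{1-p/Q}\int_X|\nabla u|^p\,d\mu.
\end{equation}

We finish with the truncation argument of Maz'ya~\cite{Ma}. For any $u\in\operatorname{Lip}_c(X)$, apply \eqref{eq-isocap} to $K_j=\{|u|\ge2^{j+1}\}$ and $\min\{(2^{-j}|u|-1)_+,1\}$. The left-hand side of $(S_Q)$ is at most a constant times
\[
 \sum_{j\in\mathbf Z}2^{jp}\mu(K_j)^{1-p/Q}
 \lesssim A^{1-p/Q}\sum_{j\in\mathbf Z}\int_{2^j<|u|<2^{j+1}}|\nabla u|^p\,d\mu
 \le A^{1-p/Q}\int_X|\nabla u|^p\,d\mu.\qedhere
\]
\end{proof}

\section{Counterexamples in high dimensions}\label{sect-ex}

\emph{In this section $p\ne2$.}

\medskip
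We construct layered networks which carry their mass in the bottom layer and are grounded at the top. The total conductance between consecutive layers decreases upwards, which destroys the Sobolev inequality. Nevertheless, the current from a single pole drifts upwards, and it reaches the ground before it has spread over the bottom layer.

An edge $e$ of length $\ell_e$, with constant density and mass $m_e$, has \emph{conductance} $c_e=m_e\ell_e^{-p}$. An affine function on $e$ with increment $z$ has energy $c_e|z|^p$ and carries the \emph{current} $c_e|z|^{p-1}$. Conductances $c_1$ and $c_2$ in series have the conductance $(c_1^{-s}+c_2^{-s})^{1-p}$. Let $\Phi(z)=(1+z^{-s})^{1-p}$.

\begin{lem}\label{lem-par}
There are integers $k,l\ge7$ and numbers $\gamma\in\bigl[\frac12,1\bigr)$ and $a,b\in\bigl[\frac12,1\bigr]$ such that
\begin{equation}\label{eq-system}
 a=\Phi(P),\quad b=\Phi(R),\quad\text{where }P=\gamma la+(l-1)b,\ \ R=(k-1)a+\frac{kb}\gamma,
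\end{equation}
and
\[
 F:=\gamma^2\,\frac{(1-1/k)a^2}{(1-1/l)b^2}>1.
\]
For $p$ close to $2$, one can take $k$ and $l$ bounded and $1-\gamma\simeq F-1\simeq|p-2|$.
\end{lem}

\begin{proof}
For large $k$ and $l$ and any $\gamma\in\bigl[\frac12,1\bigr]$, Brouwer's theorem gives a solution of \eqref{eq-system} in $\bigl[\frac12,1\bigr]^2$. It satisfies $1-a\simeq l^{-s}$ and $1-b\simeq k^{-s}$, with constants depending only on $p$.

If $p>2$, then $s<1$, and we take $l\ge k^{p-1}$ with $k$ large. Then $F/\gamma^2\ge(1-C/k)/(1-ck^{-s})>1$. If $p<2$, then $s>1$, and we take $k=4l$ with $l$ large. Then $F/\gamma^2\ge(1-1/2l)/(1-1/l)>1$. These bounds do not depend on $\gamma$, so $F>1$ for some $\gamma<1$.

For the last statement we perturb from $p=2$ and $\gamma=1$. There \eqref{eq-system} becomes
\[
 a+b-ab=l(a+b)(1-a)=k(a+b)(1-b).
\]
Hence $1-1/l=a^2/(a+b-ab)$ and $1-1/k=b^2/(a+b-ab)$, so that $F=1$. The Jacobian matrix of $(\log\Phi(P),\log\Phi(R))$ with respect to $(\log a,\log b)$ has nonnegative entries and row sums $1/(P+1)$ and $1/(R+1)$. By the implicit function theorem, the solution extends smoothly to $(p,\gamma)$ near $(2,1)$. The derivatives $\dot a=\partial_p\log a$ and $\dot b=\partial_p\log b$ at $(2,1)$ satisfy
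\[
 \dot a=-\log\Bigl(1+\frac1P\Bigr)-\frac{\log P}{P+1}+\frac{\vartheta\dot a+(1-\vartheta)\dot b}{P+1}
\]
for some $0<\vartheta<1$, and the analogous equation for $\dot b$, with $R$ in place of $P$.

Fix $k$ and let $l\to\infty$. Then $\dot a\to0$, while $\limsup\dot b<0$. Thus $\partial_pF=2(\dot a-\dot b)>0$ for a suitable pair $(k,l)$, which we use when $p>2$. For $\gamma=1$, interchanging $k$ and $l$ interchanges $a$ and $b$ and replaces $F$ by $1/F$. We use the interchanged pair when $p<2$. It remains to take $\gamma=1-c|p-2|$ with a small fixed $c>0$.
\end{proof}

Fix such parameters and put
\[
 \kappa=\frac{\gamma l}{k},\quad\alpha=\frac{(l-1)b}{P},\quad\beta=\frac{(k-1)a}{R},\quad
 v=\frac{\beta-\alpha}{\alpha+\beta},\quad\omega=\log\frac1\gamma.
\]
The numbers $\alpha$ and $\beta$ lie in a fixed compact subset of $(0,1)$, and
\[
 \frac{\beta(1-\alpha)}{\alpha(1-\beta)}=F>1,\qquad
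 \frac{\alpha\beta}{(1-\alpha)(1-\beta)}=\frac{(k-1)(l-1)}{kl}<1.
\]
Hence $0<v<1$ and $\alpha+\beta<1$, and $v\simeq\omega\simeq|p-2|$ for $p$ near $2$. Below, $C$, $C_1$, $C_2$ and $c$ denote positive constants depending only on $p$, $k$ and $l$. They can be chosen uniformly for $p$ near $2$.

Let $\mathcal T$ be the following tree, whose vertices have heights $0,1,2,\ldots$\,. Each vertex has $k$ edges going up one level. Each vertex of positive height has $l$ edges going down one level, and each vertex of height $0$ has instead $l$ horizontal edges. The edges between heights $j$ and $j+1$ have conductance $\kappa^j$. The horizontal edges have a conductance $c_*$ specified below.

For an oriented edge $e$ starting at a vertex $e_-$ of height $j$, let $W(e)=a\kappa^j$ if $e$ goes up, and $W(e)=b\kappa^{j-1}$ otherwise. Then
\begin{equation}\label{eq-rec}
 W(e)^{-s}=c_e^{-s}+\Bigl(\sum_{e'}W(e')\Bigr)^{-s},
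\end{equation}
where $e'$ runs over the nonbacktracking continuations of $e$. For vertical edges this is \eqref{eq-system}. For horizontal edges the sum exceeds $6W(e)$, and we let \eqref{eq-rec} define $c_*$. In all cases $c_e\le CW(e)$.

\begin{lem}\label{lem-tree}
For each point $x\in\mathcal T$ there is a positive solution $H$ of $-\Delta_pH=\delta_x$ in $\mathcal T$ such that, for $n\ge1$ and integers $\rho\ge Cn/v$,
\[
 \sum_ec_eH(e_-)^{p-1}\le Ce^{-cv^2\rho}.
\]
The sum is over the edges which are the $\rho$th step of a nonbacktracking path from $x$ and end at a height less than $n$.
\end{lem}

\begin{proof}
Orient all edges away from $x$. If $x$ is not a vertex, split its edge at $x$ and define $W$ on the two pieces by \eqref{eq-rec}. Choose $H(x)$ so that $H(x)^{p-1}\sum_{e_-=x}W(e)=1$. Extend $H$ successively, affinely and decreasingly, so that each edge $e$ carries the current $W(e)H(e_-)^{p-1}$. By \eqref{eq-rec}, $H$ stays positive and the current is conserved at every vertex other than $x$.

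The current through $e$ is the probability that $e$ is used by the nonbacktracking walk from $x$ which chooses each step with probability proportional to $W$. After an upward or horizontal step, this walk goes up with probability $1-\alpha$. After a downward step, it goes up with probability $\beta$.

Let $\sigma=2/(\alpha+\beta)-2>0$. Let $Y_i$ be the height after $i$ steps, increased by $\sigma$ if the $i$th step was not downward. At positive heights, the conditional expectation of $Y_{i+1}-Y_i$ is $1-\alpha(2+\sigma)=v$ in the first case above and $\beta(2+\sigma)-1=v$ in the second. At height $0$ it is larger. So $Y_i-vi$ is a submartingale with bounded increments, and $Y_1\ge0$. By Azuma's inequality, the probability that the height after $\rho\ge Cn/v$ steps is less than $n$ is at most $e^{-cv^2\rho}$. Since $c_e\le CW(e)$, the lemma follows.
\end{proof}

We now pass to finite graphs. For a large integer $n$, let
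\begin{equation}\label{eq-rho}
 \rho=\Bigl\lceil C_1n\Bigl(\frac1v+\frac\omega{v^2}\Bigr)\Bigr\rceil
 \quad\text{and}\quad h=\lceil C_2\rho\rceil,
\end{equation}
where $C_1,C_2\ge2$ will be chosen large.

Consider first the graph whose vertices of height $j$, $0\le j\le n$, are the signed words in $\{1,\ldots,k\}^j\times\{1,\ldots,l\}^{n-j}\times\{\pm\}$. Vertices of heights $j$ and $j+1$ are joined if they have the same sign and agree outside position $j+1$. Two vertices of height $0$ are joined if they have opposite signs and agree outside position $1$. Colour the edges properly with $q=2(k+l)$ colours.

By Erd\H os--Sachs~\cite{ES}, there is a $q$-regular graph with girth greater than $2h$ and at most $C^h$ vertices. Passing to its bipartite double cover and using K\"onig's theorem, we may assume that its edges are properly coloured with the same $q$ colours. Form the graph on pairs of vertices, one from each of the two graphs, in which two pairs are adjacent when both coordinates are joined by edges of the same colour. It covers the first graph and inherits its heights. Its girth exceeds $2h$, since a cycle projects to a closed nonbacktracking walk in the second graph.

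Give the edges the same conductances as in $\mathcal T$, and identify all vertices of height $n$ to one point $o$. Call the result $\Gamma_n$. Its set $E$ of vertices of height $0$ has $N\le C^\rho$ elements. The next lemma depends only on the conductances, and not on the lengths of the edges.

\begin{lem}\label{lem-count}
If $C_1$, $C_2$ and $n$ are large, then every Green function $G$ in $\Gamma_n\setminus\{o\}$ satisfies
\[
 N(t):=\#\{y\in E:G(y)>t\}\le Ct^{1-p},\qquad t>0.
\]
\end{lem}

\begin{proof}
Let $x$ be the pole. We may assume that $t<G(x)$. Put $u=\min\{G,t\}$ and $\cE=\sum_ec_e|\Delta_eu|^p$, where $\Delta_eu$ is the difference of the values of $u$ at the endpoints of $e$. Each term is at most the energy of $u$ on $e$, so $\cE\le t$ by (G3).

\emph{Step 1: almost all the current reaches $o$ within $\rho$ steps.}
Follow all nonbacktracking paths from $x$ until they have made $\rho$ steps or reached height $n$. Before the top vertices are identified, these paths form a copy of a finite subtree of $\mathcal T$. Let $G_0$ be the Green function of this subtree with pole $x$ and zero values at its ends. The comparison principle gives $G_0\le H$ and $G_0\le G$.

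By the first inequality and Lemma~\ref{lem-tree}, the total current of $G_0$ through the ends of height less than $n$ is at most $\eps:=Ce^{-cv^2\rho}$. Let $\mathcal S$ be the set of edges through which the subtree reaches height $n$, and let $f(e)$ be the current of $G$ into $o$ along $e$. Since $G\ge G_0$ and both vanish at height $n$, we get $\sum_{e\in\mathcal S}f(e)\ge1-\eps$.

The energy of $u$ on $e\in\mathcal S$ is at least $tf(e)-c_et^p$. Indeed, it is at least $tf(e)$ if $G$ reaches the value $t$ on $e$, and otherwise $f(e)\le c_et^{p-1}$. The total energy of $u$ is $t$, and $|\Delta_eu|\le t$. Hence
\begin{equation}\label{eq-small}
 \cE\le t-\sum_{e\in\mathcal S}\bigl(tf(e)-c_et^p\bigr)+\sum_{e\in\mathcal S}c_et^p
 \le\eps t+C^\rho t^p.
\end{equation}

\emph{Step 2: small values of $t$.}
From each $y\in E$ choose an upward path to $o$ uniformly at random. The expected number of these paths using a given edge $e$ between heights $j$ and $j+1$ is $(l/k)^j/k\le\gamma^{-n}c_e$. H\"older's inequality along the paths therefore gives
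\[
 t^pN(t)\le\sum_{y\in E}u(y)^p\le n^{p-1}\gamma^{-n}\cE.
\]
Choose $C_1$ so that Lemma~\ref{lem-tree} applies and $\eps\le Ce^{-(v+\omega)n}$. Then $n^{p-1}\gamma^{-n}\eps\le1$ for large $n$, and \eqref{eq-small} shows that
\begin{equation}\label{eq-Nt}
 N(t)\le t^{1-p}+C_3^\rho\quad\text{for all }t>0,
\end{equation}
with a constant $C_3$ independent of $C_2$. This proves the lemma when $t^{1-p}\ge C_3^\rho$.

\emph{Step 3: the remaining values of $t$.}
If $t^{1-p}<C_3^\rho$, then \eqref{eq-Nt} gives $N(t/2)\le2^pC_3^\rho<2^h$, provided that $C_2$ is large.

A nonempty set $U\subset E$ with $\#U<2^h$ spans fewer than $3\,\#U$ horizontal edges. Otherwise it would contain a subgraph of minimal degree at least $3$, which has at least $2^h$ vertices because of the girth. So at least $(l-6)\#U\ge\#U$ horizontal edges leave $U$. Apply this to the superlevel sets in $E$ of $z=(u-t/2)_+$. With sums over horizontal edges, we obtain
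\[
 \sum_{y\in E}z(y)^p\le\sum_e|\Delta_e(z^p)|
 \le C\Bigl(\sum_e|\Delta_ez|^p\Bigr)^{1/p}\Bigl(\sum_{y\in E}z(y)^p\Bigr)^{1/p'}.
\]
Thus $(t/2)^pN(t)\le\sum_{y\in E}z(y)^p\le C\cE\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Sob}\,\textup{(c)} and \textup{(d)}]
Fix $Q>p$. All Green functions in $\Gamma_n\setminus\{o\}$ are bounded by $L_n=\sum_ec_e^{-s}$. Keeping the conductances fixed, choose the edges so short that $\Gamma_n$ has mass at most $L_n^{-\tau}$. Attach to each $y\in E$ a pendant edge of length $1$ and mass $1$, and call the result $X_n$.

Let $G$ be a Green function in $X_n\setminus\{o\}$. It is constant on each pendant edge not containing the pole. If the pole lies on the pendant edge at $y$, then $G|_{\Gamma_n}$ is the Green function with pole $y$, and $G\le G(y)+1$ on that edge. Lemma~\ref{lem-count} shows in particular that $G\le C$ on $E$. As $\tau>p-1$, it follows that
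\begin{equation}\label{eq-Xn}
 \mu(\{G>t\})\le t^{-\tau}+(Ct^{1-p}+1)\chi_{\{t\le C+1\}}\lesssim t^{-\tau},
\end{equation}
uniformly in $n$ and in the pole.

Let $X$ be the half-line $[0,\infty)$, with density $(1+r)^{Q-1}$, to which each $X_n$ with $n$ large is attached by identifying its point $o$ with a point $r_n$. We choose $r_n\nearrow\infty$ so that $\sum_{i\le n}\mu(X_i)\le r_n^Q$. Let $\pi\colon X\to[0,\infty)$ be the map which collapses each $X_n$ to $r_n$. Then $\mu(\{\pi\le r\})\lesssim(1+r)^Q$. Hence the function
\[
 \Psi(r)=\int_r^\infty(1+z)^{-(Q-1)s}\,dz\simeq(1+r)^{-Q/\tau}
\]
satisfies $\mu(\{\Psi\circ\pi>t\})\lesssim t^{-\tau}$.

If $x\in X_n\setminus\{o\}$, let $G_x$ be the Green function in this set with pole $x$. If $x$ is on the half-line, let $G_x=0$. Then $G_x+\Psi(\max\{\pi,\pi(x)\})$ is a positive solution of $-\Delta_pu=\delta_x$ in all of $X$. By the comparison principle, it dominates every Green function with pole $x$. Together with \eqref{eq-Xn}, this shows that $X$ satisfies $(G_Q)$.

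Now let $u=0$ outside $X_n\setminus\{o\}$, let $u$ be affine on the edges of $X_n$ ending at $o$, and let $u=1$ on the rest of $X_n$. There are $kN(k/l)^{n-1}$ such edges, each of conductance $\kappa^{n-1}$. So the energy of $u$ is $kN\gamma^{n-1}$, while $\mu(\{u=1\})\ge N$. If $(S_Q)$ held, then for all large $n$ we would have
\[
 e^{\omega(n-1)}\le kSN^{p/Q}\le kSe^{C\rho/Q}.
\]
In view of \eqref{eq-rho}, this is impossible when
\[
 Q>Q_p':=C\Bigl(\frac1{v\omega}+\frac1{v^2}\Bigr),
\]
with $C\ge p$ large enough. This proves (c).

For $p$ near $2$ we have $v\simeq\omega\simeq|p-2|$, and so $Q_p'\lesssim(p-2)^{-2}$. Parts (b) and (c) force $Q_p\le Q_p'$, and $Q_p\gtrsim(p-2)^{-2}$ by Lemma~\ref{lem-alg}. This proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} {\sc A. Bj\"orn and J. Bj\"orn}, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts Math. {\bf 17}, Eur. Math. Soc., Z\"urich, 2011.

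\bibitem{BBL1} {\sc A. Bj\"orn, J. Bj\"orn and J. Lehrb\"ack}, Existence and almost uniqueness for $p$-harmonic Green functions on bounded domains in metric spaces, \emph{J. Differential Equations} {\bf 269} (2020), 6602--6640.

\bibitem{BBL2} {\sc A. Bj\"orn, J. Bj\"orn and J. Lehrb\"ack}, Volume growth, capacity estimates, $p$-parabolicity and sharp integrability properties of $p$-harmonic Green functions, \emph{J. Anal. Math.} {\bf 150} (2023), 159--214; arXiv:2101.11486.

\bibitem{Ca} {\sc G. Carron}, In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences, in \emph{S\'emin. Congr.} {\bf 1}, pp.~205--232, Soc. Math. France, Paris, 1996.

\bibitem{EK} {\sc T. Elenius and J. Kinnunen}, Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation, \emph{Preprint}, 2026, arXiv:2605.27665.

\bibitem{ES} {\sc P. Erd\H os and H. Sachs}, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} {\bf 12} (1963), 251--257.

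\bibitem{FJK} {\sc E. Fabes, D. Jerison and C. Kenig}, The Wiener test for degenerate elliptic equations, \emph{Ann. Inst. Fourier (Grenoble)} {\bf 32}:3 (1982), 151--182.

\bibitem{Gr} {\sc A. Grigor'yan}, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} {\bf 182} (1991), 55--87.

\bibitem{GH} {\sc A. Grigor'yan and J. Hu}, Heat kernels and Green functions on metric measure spaces, \emph{Canad. J. Math.} {\bf 66} (2014), 641--699.

\bibitem{GT} {\sc A. Grigor'yan and A. Telcs}, Harnack inequalities and sub-Gaussian estimates for random walks, \emph{Math. Ann.} {\bf 324} (2002), 521--556.

\bibitem{Ho} {\sc I. Holopainen}, Volume growth, Green's functions, and parabolicity of ends, \emph{Duke Math. J.} {\bf 97} (1999), 319--346.

\bibitem{Ke} {\sc S. Keith}, Modulus and the Poincar\'e inequality on metric measure spaces, \emph{Math. Z.} {\bf 245} (2003), 255--292.

\bibitem{KZ} {\sc S. Keith and X. Zhong}, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} {\bf 167} (2008), 575--599.

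\bibitem{KS} {\sc J. Kinnunen and N. Shanmugalingam}, Regularity of quasi-minimizers on metric spaces, \emph{Manuscripta Math.} {\bf 105} (2001), 401--423.

\bibitem{LY} {\sc P. Li and S.-T. Yau}, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} {\bf 156} (1986), 153--201.

\bibitem{Ma} {\sc V. Maz'ya}, \emph{Sobolev Spaces}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{SC} {\sc L. Saloff-Coste}, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Int. Math. Res. Not.} {\bf 1992} (1992), 27--38.

\bibitem{Se} {\sc S. Semmes}, Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities, \emph{Selecta Math.} {\bf 2} (1996), 155--295.

\bibitem{Ser} {\sc J. Serrin}, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} {\bf 111} (1964), 247--302.

\bibitem{Ya} {\sc M. Yang}, Elliptic Harnack inequality and Poincar\'e inequality for $p$-energies on metric measure spaces, \emph{Preprint}, 2026, arXiv:2606.16405.

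\end{thebibliography}

\end{document}
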